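\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\J}{\mathbf j}

\begin{document}
\title[Critical mass in a chemotaxis-haptotaxis model]{Haptotaxis does not change the critical mass for finite-time blow-up in a chemotaxis-haptotaxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chemotaxis-haptotaxis, critical mass, global existence, boundedness, finite-time blow-up.}

\begin{abstract}
We study the chemotaxis-haptotaxis model
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),\quad
\tau v_t=\Delta v-v+u,\quad w_t=-vw+\eta w(1-w)
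\]
with no-flux conditions in an arbitrary smooth bounded planar domain, for $\tau\in\{0,1\}$. For all $\xi>0$, $\eta\ge0$ and every initial tissue density $w_0$, we prove that solutions of mass $m$ which blow up in finite time exist if and only if $m>4\pi/\chi$. The blow-up that we construct takes place at one boundary point, is stable under perturbation of the data, and has the rate $(T-t)^{-1+o(1)}$, while $w$ stays Lipschitz. Previously, only an `almost' blow-up for small $\eta$ was known in general domains. We also prove uniform boundedness for arbitrary $\eta$ below an explicit mass in $(2\pi/\chi,4\pi/\chi]$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Cells that secrete a diffusible signal and climb its gradient tend to aggregate. The basic description of this effect is the Keller-Segel system \cite{KS}
\begin{equation}\label{KS}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v-v+u,
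\end{equation}
with Neumann conditions in a smooth bounded domain $\Omega\subset\R^2$. Its behavior is governed by the mass $m=\int_\Omega u_0$. Solutions are bounded if $m<4\pi/\chi$ \cite{NSY}, and they are still global if $m=4\pi/\chi$ (\cite{OSS} for $\tau=0$, \cite{Ho} for $\tau=1$). Larger masses allow unbounded solutions \cite{HW}. Finite-time blow-up was obtained from second moments for $\tau=0$ \cite{Na,SS} and by a radial construction for $\tau=1$ \cite{HV}. Sharp descriptions of stable blow-up in the whole plane are given in \cite{RS,Sc,CGMN}.

Invading tumor cells also follow the gradient of a non-diffusible tissue $w$, which is degraded by $v$ and regrows \cite{CL}. Without cell proliferation this leads to
\begin{equation}\label{CH}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
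w_t=-vw+\eta w(1-w),&x\in\Omega,\ t>0,\\
\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
(u,\tau v,w)=(u_0,\tau v_0,w_0),&x\in\Omega,\ t=0.
\end{cases}
\end{equation}
We assume that the data are nonnegative and that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{data}
(u_0,\tau v_0,w_0)\in C(\bar\Omega)\times W^{1,\infty}(\Omega)\times C^{2+\vartheta}(\bar\Omega),\quad u_0\not\equiv0,\quad \partial_\nu w_0=0 .
\end{equation}

Jin and Xiang \cite[Theorem 1.1]{JX} proved global existence for \eqref{CH} when $m<4\pi/\chi$, and boundedness when in addition $\eta$ is below an explicit number $v^m_\infty$. For $m>4\pi/\chi$ with $\chi m\notin4\pi\mathbb N$, and again for $\eta<v_\infty^m$, they obtained an alternative: either some solution is unbounded, or a family of bounded solutions has diverging bounds. Recently, Mao and Xiang \cite{MX} treated radial solutions in a disk with $\tau=1$. They proved global existence for $m<8\pi/\chi$, boundedness if moreover $\eta$ is small, and finite-time blow-up for $m>8\pi/\chi$ provided that $w_0$ vanishes at the center.

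The difficulty common to these works is that haptotaxis produces energy at the rate $\xi\int_\Omega uvw$, which grows as $u$ concentrates. We deal with it here without symmetry and without any condition on $w_0$. To state the result, let $H(s,x,x')$ be the Neumann kernel of $e^{s(\Delta-1)}$ and put
\[
v_*=m\int_0^\infty\min_{x,x'\in\bar\Omega}H(s,x,x')\,ds>0,\qquad
w_*=\Big(1-\frac{v_*}{\eta}\Big)_+\quad(w_*=0\text{ if }\eta=0).
\]
The number $v_\infty^m$ of \cite{JX} is the lower bound for $v_*$ that results from the Gaussian estimate of $H$ used there.

\begin{theorem}[\textbf{Critical mass for the model \eqref{CH}}]\label{main}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\chi,\xi>0$, $\eta\ge0$, $\tau\in\{0,1\}$, and assume \eqref{data}. Let $T_m$ be the maximal existence time.
\begin{itemize}
\item[(C1)] [\textbf{Global existence up to and including the critical mass}] If $m\le4\pi/\chi$, then $T_m=\infty$.
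\item[(C2)] [\textbf{Boundedness for arbitrary $\eta$}] If
\begin{equation}\label{thr}
m<\frac{2\pi}{\chi}\big(1+e^{-\xi w_*/2}\big),
\end{equation}
then $\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}$ is bounded on $(0,\infty)$. If also $\eta<v_*$, then so is $\|w(t)\|_{W^{1,\infty}}$.
\item[(C3)] [\textbf{Stable finite-time blow-up for every supercritical mass}] Let $m>4\pi/\chi$, $x_0\in\partial\Omega$ and $T_0,B>0$. There is an open set of positive data $(u_0,\tau v_0)$, containing data of mass exactly $m$, such that the following holds for all these data and every $w_0$ with $\|w_0\|_{W^{1,\infty}}\le B$. We have $T_m<T_0$, and $u$ blows up at exactly one point $x_*$, with $x_*\in\partial\Omega$ and $|x_*-x_0|<T_0$. Moreover, for some $C>0$ and all $t<T_m$,
\[
\frac{1}{C(T_m-t)}\le\|u(t)\|_{L^\infty}\le\frac{Ce^{C|\ln(T_m-t)|^{20/21}}}{T_m-t},\qquad\|w(t)\|_{W^{1,\infty}}\le C .
\]
\end{itemize}
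\end{theorem}

\begin{remark}[Comments on Theorem \ref{main}]\
\begin{itemize}
\item[(R1)] By (C1) and (C3), finite-time blow-up is possible at mass $m$ if and only if $m>4\pi/\chi$, whatever $\Omega,\tau,\xi,\eta$ and $w_0$ are. Multiples of $4\pi/\chi$ are not excluded.
\item[(R2)] If $\eta\le v_*$, then \eqref{thr} reads $m<4\pi/\chi$, as in \cite{JX}. For arbitrary $\eta$ it covers every $m\le2\pi/\chi$, and every $m<4\pi/\chi$ once $\xi$ is small in terms of $\chi m$ alone.
\item[(R3)] For $\eta>v_*$ we do not know whether all solutions are bounded when $m<4\pi/\chi$ but \eqref{thr} fails. We add nothing to the convergence statements (B4) and (B5) of \cite{JX}.
\end{itemize}
\end{remark}

In Section 2 we collect known facts and prove a regularity criterion that uses no bound on $\nabla w$.

In Section 3 we prove (C1) and (C2). The first rests on the survival of a residual mass, an idea used for \eqref{KS} in \cite{OSS,Ho}. The second rests on a rescaling argument in the manner of \cite{BM}.

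In Section 4 we prove (C3) by following a collapsing bubble through all dyadic scales. The picture of a slightly supercritical shrinking bubble comes from \cite{HV,RS,CGMN}, and the use of local second moments in conformal coordinates from \cite{Na,SS}. In place of spectral analysis we use Carlen's stability theorem \cite{Ca} and a local energy inequality. The collapse turns out to be fast enough that $\int_0^{T_m}\|\nabla v\|_{L^\infty}<\infty$, so haptotaxis acts only as a bounded drift.

\section{Preliminaries and a regularity criterion}

From now on we replace $(u,v)$ by $(\chi u,\chi v)$. The mass becomes $\mu=\chi m$, and
\[
u_t=\nabla\cdot(\nabla u-u\nabla v-\xi u\nabla w),\quad\tau v_t=\Delta v-v+u,\quad w_t=-\chi^{-1}vw+\eta w(1-w).
\]
We write $A\lesssim A'$ for $A\le CA'$, and $A\approx A'$ if both inequalities hold. Balls in the $x$-variable are intersected with $\bar\Omega$.

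\begin{lemma}[{\cite[Lemmas 2.1, 2.2, 3.1]{JX}}]\label{loc}
There is a unique maximal classical solution. It satisfies $u,v>0$, $0\le w\le\max\{1,\|w_0\|_{L^\infty}\}$ and $\int_\Omega u=\mu$. If $T_m<\infty$, then $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$ is unbounded. Moreover,
\begin{equation}\label{en}
\F'+\D=-\xi\int_\Omega uw_t\lesssim1+\int_\Omega uv,
\end{equation}
where $\F=\int_\Omega u(\ln u-v-\xi w)+\frac12\|v\|_{H^1}^2$ and $\D=\int_\Omega u|\nabla(\ln u-v-\xi w)|^2+\tau\int_\Omega v_t^2$.
\end{lemma}

Let $G=\int_0^\infty H\,ds$ be the Green function. We use the standard bounds (see \cite{EI,NSY})
\begin{equation}\label{ker}
|\nabla_x^i\nabla_{x'}^lH|\lesssim s^{-1-\frac{i+l}2}e^{-\frac s2-\frac{|x-x'|^2}{Cs}}\ \ (i,l\le1),\qquad G\le\frac1\pi\ln\frac1{|x-x'|}+C .
\end{equation}
Setting $u(t)=u_0$ for $t<0$, we have for both values of $\tau$
\begin{equation}\label{rep}
v(t)=\tau e^{t(\Delta-1)}(v_0-Gu_0)+\int_0^\infty H(s)u(t-\tau s)\,ds .
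\end{equation}
Hence $\|v\|_{L^2}+\|\nabla v\|_{L^{3/2}}\lesssim1$. Splitting the integral at $s=r^2$ and $|x-x'|=r$ shows, for $0<r\le1$, that if $u\le A$ on $B_r(x)\times[t-r^2,t]$, then
\begin{equation}\label{grad}
|\nabla v(x,t)|\lesssim r^{-1}+rA,\qquad v(x,t)\lesssim\ln(2/r)+r^2A .
\end{equation}
Here and in the next lemma, the constants depend on the data only through bounds for $\mu$, $\|w_0\|_{L^\infty}$ and $\tau\|v_0-Gu_0\|_{W^{1,\infty}}$. We also record that
\begin{equation}\label{dw}
\partial_t\nabla w=(\eta-\chi^{-1}v-2\eta w)\nabla w-\chi^{-1}w\nabla v .
\end{equation}

\begin{lemma}\label{eps}
There is $\epsilon_*>0$ with the following property. Let $r\le1$, $\epsilon\le\epsilon_*$, and $\int_{B_r(x_0)}u(t)\le\epsilon$ for $t_0-r^2\le t\le t_0$. If $t_0\le r^2$, assume also $r^2u_0\le\epsilon$ in $B_r(x_0)$. Then $u(x_0,t_0)\lesssim\epsilon r^{-2}$.

In particular, if $\int_\Omega u\ln u$ is bounded on $(0,T_m)$, then $T_m=\infty$ and $\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}}$ is bounded.
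\end{lemma}
\begin{proof}
We use the usual point selection. Let $d=r-\max\{|x-x_0|,\sqrt{t_0-t}\}$, and let $d^2u$ attain its maximum over $\{d\ge0\}$ at $(x_1,t_1)$, with values $d_1,u_1$. We may assume $t_1>0$. Put $\varrho=\min\{d_1/4,u_1^{-1/2}\}$. On the backward parabolic cylinder of radius $2\varrho$ at $(x_1,t_1)$ we have $u\le4\varrho^{-2}$. By \eqref{grad}, $|\nabla v|\lesssim\varrho^{-1}$ and $|w_t|\lesssim\varrho^{-2}$ on the cylinder of radius $\varrho$.

The function $\tilde u=ue^{-\xi w}$ solves $(e^{\xi w}\tilde u)_t=\nabla\cdot(e^{\xi w}(\nabla\tilde u-\tilde u\nabla v))$ with zero flux. Testing with $\tilde u^{q-1}$ times a cutoff gives the usual Caccioppoli inequality, since the time dependence of the weight only adds $O(q\varrho^{-2})\tilde u^q$. Moser's iteration therefore yields $u_1\lesssim\epsilon\varrho^{-2}$. For small $\epsilon_*$ this excludes $\varrho=u_1^{-1/2}$. Thus $r^2u(x_0,t_0)\le d_1^2u_1\lesssim\epsilon$.

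The last assertion follows from uniform integrability, \eqref{grad} and Lemma \ref{loc}.
\end{proof}

We need three known inequalities. Let $\Gamma=-\frac1{2\pi}\ln|\cdot|$ and
\[
U_{\lambda,\alpha}(y)=\frac{8\lambda^2}{(\lambda^2+|y-\alpha|^2)^2},\qquad
\Def(f)=\int_{\R^2}f\ln f-\frac12\int_{\R^2}f\,\Gamma*f-c_*,
\]
where $c_*$ is the constant for which $\Def(U_{\lambda,\alpha})=0$.

\begin{lemma}\label{known}
\textup{(i) (\cite{NSY}, \cite[Lemma 2.8]{JX})} For $\mu'<4\pi$ and $A>0$ there are $\gamma,C>0$ such that $(1+\gamma)\int_\Omega fg\le\int_\Omega f\ln f+\frac12\|\nabla g\|^2_{L^2}+C$ whenever $f\ge0$, $\|f\|_{L^1}\le\mu'$ and $\|g\|_{L^1}\le A$.

\textup{(ii) (Chen and Lin \cite{ChL})} If $-\Delta v=Ve^v$ in $\R^2$, where $V$ is measurable, $0<b_1\le V\le b_2$ and $e^v\in L^1$, then $\int Ve^v\ge4\pi(1+\sqrt{b_1/b_2})$.

\textup{(iii) (Carlen \cite[Theorem 1.3]{Ca})} If $f\ge0$, $\int f=8\pi$ and $f\ln(2+|y|)\in L^1(\R^2)$, then $\|f-U_{\lambda,\alpha}\|_{L^1}^2\lesssim\Def(f)$ for some $\lambda>0$ and $\alpha\in\R^2$.
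\end{lemma}

\section{Global existence and boundedness}

\subsection{Global existence up to the critical mass}
We first show that the cells cannot all leave the regular region in finite time.

\begin{lemma}\label{resid}
If $T_m<\infty$, then $\int_\Omega\min\{u,1\}\ge c_0>0$ on $(T_m/2,T_m)$.
\end{lemma}
\begin{proof}
Constants may depend on $T_m$. Write $w=w_0e^P$ with $P=\int_0^t(\eta-v/\chi-\eta w)\le\eta T_m$. Then $w\nabla P=\nabla w-e^P\nabla w_0$, and $Q=\int_\Omega w|\nabla P|^2$ satisfies
\[
Q'=\int_\Omega wP_t|\nabla P|^2-\frac2\chi\int_\Omega w\nabla P\cdot\nabla v-2\eta\int_\Omega w\nabla P\cdot\nabla w\le C(1+Q)+\frac2\chi\int_\Omega w\Delta v .
\]
We have $\int_\Omega w\Delta v=\int_\Omega w(\tau v_t+v-u)\le\tau\frac d{dt}\int_\Omega vw+C$, because $v$ is bounded in $L^2$. Hence $Q$, and with it $\|\nabla w\|_{L^2}$, is bounded.

Let $g(u)=\ln(1+1/u)$, so that $g'^2\le g''$, $u^2g''\le1$ and $u|g'|\le1$.

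If $\tau=1$, put $W=\exp(-e^tv)$. Then $W_t\le\Delta W-e^{2t}W|\nabla v|^2$, so $\int_0^{T_m}\!\int_\Omega W|\nabla v|^2\le|\Omega|$. By Young's inequality,
\begin{align*}
\frac d{dt}\int_\Omega Wg(u)&\le-\int_\Omega(Wg''\nabla u+g'\nabla W)\cdot(\nabla u-u\nabla v-\xi u\nabla w)-\int_\Omega g'\nabla u\cdot\nabla W\\
&\lesssim\int_\Omega W(|\nabla v|^2+|\nabla w|^2).
\end{align*}

If $\tau=0$, put $W=1$. Since $ug''\nabla u=-\nabla(g+\frac1{1+u})$ and $-\Delta v\ge-v$,
\[
\frac d{dt}\int_\Omega g(u)\le-\frac12\int_\Omega|\nabla g(u)|^2+\int_\Omega(g(u)+1)v+C\lesssim1+\int_\Omega g(u),
\]
where the last step uses Poincar\'e's inequality.

In both cases $\int_\Omega Wg(u)$ is bounded on $(T_m/2,T_m)$. As $v$ is bounded in $L^1$, $W$ is bounded below on a set of measure $|\Omega|/2$. So $u$ is bounded below on a set of measure $|\Omega|/4$.
\end{proof}

\begin{proof}[Proof of (C1)]
Suppose $\mu\le4\pi$ and $T_m<\infty$. For $t>T_m/2$ the function $(u-1)_+$ has mass at most $4\pi-c_0$. Applying Lemma \ref{known}(i) to it gives $\gamma\int_\Omega uv\le\F+C$. By \eqref{en} and Gronwall's lemma, $\F$ is bounded above. Then $\int_\Omega uv$ and $\int_\Omega u\ln u$ are bounded, and Lemma \ref{eps} gives a contradiction.
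\end{proof}

\subsection{Uniform boundedness for arbitrary $\eta$}
Assume \eqref{thr}, so that $T_m=\infty$. By \eqref{rep}, $\liminf_{t\to\infty}\min v/\chi\ge v_*$, and therefore $\limsup_{t\to\infty}\|w\|_{L^\infty}\le w_*$. Fix $K$ and $t_1>0$ such that
\begin{equation}\label{K}
\mu<2\pi(1+e^{-\xi K/2}),\qquad w\le K\quad\text{for }t\ge t_1 .
\end{equation}
Write $v=v_1+v_2$ with $v_1=Gu$ and $v_2=-\tau Gv_t$, and let $a=ue^{-v-\xi w}$. Then
\begin{equation}\label{a}
\|v_2\|_{C^{1/2}}\lesssim\sqrt\D,\qquad4\int_\Omega e^{v+\xi w}|\nabla\sqrt a|^2\le\D,\qquad\|a\|_{L^4}\lesssim1+\D .
\end{equation}
Let $\varrho(t)$ be the largest $r\le1$ such that $u(t)$ has mass at most $1$ in every ball of radius $r$.

\begin{lemma}\label{rad}
We have $\inf_{t\ge t_1}\varrho(t)(1+\D(t))>0$.
\end{lemma}
\begin{proof}
Suppose $\varrho_k(1+\D_k)\to0$ along times $t_k\ge t_1$, and choose $x_k$ such that $B_{\varrho_k}(x_k)$ has mass $1$. Rescale by $x=x_k+\varrho_ky$ and pass to a subsequence. If $\operatorname{dist}(x_k,\partial\Omega)/\varrho_k$ stays bounded, flatten the boundary conformally and reflect evenly, which at most doubles all masses. Let $u_k$ be the rescaled density, and let $V_k$ be the rescaled $v_1$ minus its mean over the unit ball.

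Since $|\nabla_xG|\lesssim|x-x'|^{-1}$, the sequence $V_k$ is bounded in $W^{1,3/2}_{loc}$. Also $-\Delta V_k-u_k\to0$ in $L^2_{loc}$. On each ball of radius $1/2$, $V_k$ is the logarithmic potential of a nonnegative measure of mass at most $2$, plus a function bounded in the interior. Thus $V_k$ is locally bounded below. By Jensen's inequality, as in \cite{BM}, $e^{V_k}$ is bounded in $L^4_{loc}$. We may assume $e^{V_k}\to e^{V}$ in $L^3_{loc}$.

By \eqref{K} and \eqref{a}, $u_k=a_kh_ke^{V_k}$, where $a_k$ is a constant multiple of the rescaled $a$ and $1-o(1)\le h_k\le e^{\xi K}+o(1)$ locally uniformly. Moreover, $a_k$ is bounded in $L^1_{loc}$ and $\nabla\sqrt{a_k}\to0$ in $L^2_{loc}$. So $a_k$ tends to a constant $a_\infty$ in every $L^q_{loc}$, $q<\infty$. The mass $1$ near the origin forces $a_\infty>0$. In the limit,
\[
-\Delta V=a_\infty he^V\ \text{ in }\R^2,\qquad1\le h\le e^{\xi K},\qquad\int a_\infty he^V\le2\mu .
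\]
This contradicts Lemma \ref{known}(ii) and \eqref{K}.
\end{proof}

\begin{proof}[Proof of (C2)]
On any ball $B_{\varrho/2}(x_0)$, \eqref{ker} gives
\[
v_1(x)\le C\ln\frac2\varrho+\frac1\pi\int_{B_\varrho(x_0)}\ln\frac{2\varrho}{|x-x'|}\,u(x')\,dx' .
\]
By Jensen's inequality, $\|e^{v_1}\|_{L^4}\lesssim\varrho^{-C}$. With \eqref{a} and Lemma \ref{rad} we obtain $\ln(2+\|u\|_{L^2})\lesssim1+\sqrt\D$. Both $\int_\Omega u\ln u$ and $\|v_1\|_{L^\infty}$ are at most $C\ln(2+\|u\|_{L^2})$, and $\|v\|_{H^1}^2=\int_\Omega uv-\tau\int_\Omega vv_t$. Hence $\F$ and $\int_\Omega uv$ are at most $C(1+\sqrt\D)$. Now \eqref{en} gives $\F'+\F\le C$ for $t\ge t_1$.

Since $\mu<4\pi$, Lemma \ref{known}(i) bounds $\int_\Omega uv$, and then $\int_\Omega u\ln u$. Lemma \ref{eps} gives the first assertion. The second follows from \eqref{dw}.
\end{proof}

\section{Finite-time blow-up}

In this section $\mu>4\pi$. Constants depend only on $\Omega,x_0,\chi,\xi,\eta,\mu$ and $B$. We choose a small $\delta_0>0$ and then any $\rho_0\le\delta_0^{100}$.

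\subsection{Frames and initial data}
Let $\Phi$ be a conformal map from a half-disk $\{|p|<2r_*,\ p_2>0\}$ onto a neighborhood of $x_0$ in $\Omega$. We take it smooth up to the diameter, which it maps into $\partial\Omega$, with $\Phi(0)=x_0$ and $|\Phi'(0)|=1$. Put $J=|\Phi'|^2$. All functions are pulled back by $\Phi$ and extended evenly in $p_2$, so a mass $4\pi$ at the boundary becomes $8\pi$. By reflection and elliptic regularity, for $|p|,|p'|\le\frac32r_*$,
\begin{equation}\label{green}
\nabla_pG(\Phi(p),\Phi(p'))=\nabla\Gamma(p-p')+\nabla\Gamma(p-\overline{p'})+O(1).
\end{equation}
Fix the fourth power $\varphi$ of a smooth, radially nonincreasing function, with $\varphi=1$ on $B_1$ and support in $B_{3/2}$.

The \emph{$k$-th frame} consists of a time $t_k$, a point $a_k$ on the axis $p_2=0$, the length $\rho=\rho_k=2^{-k}\rho_0$ and a small number $\delta=\delta_k$. In this frame we use
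\begin{gather*}
y=\frac{p-a_k}{\rho},\qquad s=\frac{t-t_k}{J(a_k)\rho^2},\qquad n=\rho^2\varphi(p/r_*)Ju,\\
\ell=\ln(1/\delta),\qquad\Lambda=\ell^{1/20},\qquad L=\ln\ell .
\end{gather*}
Every fixed power of $L$ is much smaller than $\Lambda^{1/2}$. Derivatives and integrals refer to $y$ unless stated otherwise. Where $|p|<r_*$,
\begin{equation}\label{resc}
n_s=-\nabla\cdot\J,\quad\J=-\hat J^{-1}n(\nabla\psi-b),\qquad\tau\hat Jv_s=\Delta v+n-\rho^2Jv,
\end{equation}
with $\psi=\ln n-v$, $b=\nabla(\ln J+\xi w)$ and $\hat J=J/J(a_k)=1+O(\rho|y|)$. We monitor
\[
X=\int\varphi n-8\pi,\qquad I=\int\varphi|y|^2n,\qquad Z=\int\omega n,\quad\text{where }\ \omega(y)=\frac{|y|^4}{(1+|y|^2)^{5/2}} .
\]

A \emph{cutoff} is a pair $(r,h)$ with $\frac1{3L}\le r\le\frac1L$, $h$ on the axis and $|h|\le\sqrt\delta$. For a cutoff we set $\phi=\varphi(\frac{y-h}r)$, $\zeta=\varphi(\frac{y-h}{2r})$ and
\begin{gather*}
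f=\phi n,\quad M=\int f,\quad\bar f=\frac{8\pi f}M,\quad\bar y=\frac1M\int yf,\quad z=v-\Gamma*f,\\
\E=\Def(\bar f)+\frac\tau2\int\zeta|\nabla z|^2,\qquad D=\int f|\nabla\psi|^2+\tau\int\zeta v_s^2 .
\end{gather*}
Unless stated otherwise, we use the \emph{standard cutoff} $(1/L,0)$. The frame is \emph{good} if, at $s=0$,
\begin{equation}\label{good}
|X-\delta|+|I-\delta|\le\delta\Lambda^{-2},\quad Z\le\delta\Lambda^{-3},\quad|\bar y|\le\sqrt\delta\Lambda^{-5},\quad\E\le\delta\Lambda .
\end{equation}

Take $t_0=0$ and $a_0=0$. Define $u_*$, supported near $x_0$, by
\[
\rho_0^2Ju_*=(8\pi+\delta_0)\,\frac{\varphi U_{\lambda,0}}{\int\varphi U_{\lambda,0}},
\]
where $\lambda$ is chosen so that the right-hand side has second moment $\delta_0$. Then $\lambda^2\approx\delta_0/\ell_0$ and $\int_\Omega u_*=4\pi+\delta_0/2<\mu$. Our open set of data is
\begin{equation}\label{set}
u_0\in C(\bar\Omega),\quad0<u_0-u_*<\mu/|\Omega|,\qquad v_0>0,\quad\|v_0-Gu_0\|_{W^{1,\infty}}<1,
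\end{equation}
where the conditions on $v_0$ are omitted if $\tau=0$. A suitable constant $u_0-u_*$ gives mass exactly $\mu$.

For any $U=U_{\lambda,\alpha}$, the function $\Gamma*U-\ln U$ is constant. Hence every density $g$ of mass $8\pi$ satisfies
\begin{equation}\label{defid}
\Def(g)=\int g\ln\frac gU-\frac12\int(g-U)\,\Gamma*(g-U),
\end{equation}
and the last integral is nonnegative.

\begin{lemma}\label{init}
For the data \eqref{set}, frame $0$ is good, and $\rho_0^2\|u_0\|_{L^\infty}\lesssim\ell_0/\delta_0$.
\end{lemma}
\begin{proof}
The bound on $u_0$ is clear. The quantities $|X-\delta|$, $|I-\delta|$ and $Z$ are $O(\lambda^2+\rho_0)=O(\delta\Lambda^{-20})$, and $\bar y=O(\rho_0)$. Since $\bar f\le(1+C\lambda^2L^2)U_{\lambda,0}$, \eqref{defid} gives $\Def(\bar f)\lesssim\lambda^2L^2$. By \eqref{green}, $\nabla z=\nabla\Gamma*((1-\phi)n)+O(\rho_0)=O(\delta L^C)$ on $B_1$.
\end{proof}

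We construct good frames inductively, in such a way that
\begin{equation}\label{link}
\begin{gathered}
|\delta_{i+1}/\delta_i-1|\le\Lambda_i^{-1},\qquad\delta_{i+1}\le2\delta_0,\qquad|a_{i+1}-a_i|\le\rho_i\sqrt{\delta_i},\\
t_{i+1}\text{ corresponds to some }s\in[0.18,0.19]\text{ in frame }i .
\end{gathered}
\end{equation}
In particular $\rho_i\le\delta_i^{100}$. Suppose that frames $0,\dots,k$ are good and satisfy \eqref{link}. Suppose also that the bounds
\begin{equation}\label{boot}
\rho^2\|u\|_{L^\infty}\le\ell^2/\delta,\qquad|X|\le2\delta,\qquad\delta/6\le I\le2\delta,\qquad Z\le3\delta\Lambda^{-3}
\end{equation}
hold for $0\le s\le1/5$ in each earlier frame, and for $0\le s\le S$ in frame $k$, where $S\le1/5$. Lemmas \ref{outer}--\ref{mom} are stated on $[0,S]$ in frame $k$. They also apply to the earlier frames, with the same constants. They will improve \eqref{boot} strictly.

\subsection{Estimates away from the core}

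\begin{lemma}\label{outer}
\textup{(a)} We have $|\nabla v|\lesssim\ell/\sqrt\delta$, $v\lesssim\ln(1/\rho)$ and $|\nabla_xw|\lesssim1$. Hence $|b|\lesssim\rho$.

\textup{(b)} We have $\int_{B_2}n\le8\pi+2\delta_0$. For $0<R\le1$, the mass of $u$ outside $\{|y|\le R\}$ in any $x$-ball of radius $\sqrt{\rho_0}$ is $O(\delta_0+\delta R^{-2})$.

\textup{(c)} We have $|\nabla v|\lesssim1$ for $|y|\ge1$. For each fixed $Y$, with constants depending on $Y$,
\[
n\lesssim\frac{\delta}{|y|^4},\qquad\Big|\nabla v+\frac{4y}{|y|^2}\Big|\lesssim\frac{\sqrt\delta}{|y|^2}\qquad\text{for }C\sqrt\delta\le|y|\le Y .
\]
\end{lemma}
\begin{proof}
(a) Use \eqref{grad} with radius $\rho\sqrt\delta/\ell$. This gives the first two bounds and $\int_0^t\|\nabla_xv\|_{L^\infty}\lesssim\sum_i\rho_i\ell_i/\sqrt{\delta_i}\lesssim1$. Then apply \eqref{dw}.

(b) We have $\F(0)\lesssim\ln(1/\rho_0)$ and $\F\ge-C(1+\|v\|_{L^\infty})$. So \eqref{en} gives $\int_0^t\D\lesssim\ln(1/\rho_i)$ for $t$ in frame $i$. For Lipschitz $\theta$ it follows that
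\[
\Big|\int_\Omega\theta(u(t)-u_0)\Big|\lesssim\|\nabla_x\theta\|_{L^\infty}\sum_i\rho_i\sqrt{\ln(1/\rho_i)}\lesssim\rho_0^{3/4}\|\nabla_x\theta\|_{L^\infty} .
\]
Thus the union of $B_{\sqrt{\rho_0}}(x_0)$ with any ball of the same radius carries mass at most $4\pi+\delta_0/2+C\rho_0^{1/4}$. By \eqref{boot}, the set $\{|y|\le R\}$ carries at least $4\pi-C\delta R^{-2}$ of it.

(c) Put $\varrho=\min\{|y|,1\}$. By \eqref{boot} in frames $k$ and $k-1$, the ball of radius $\varrho/10$ about $y$ has mass $O(\delta|y|^{-2})$ for $-1/2\le s\le S$. Lemma \ref{eps} gives the bound for $n$, even for $-1/4\le s\le S$. In the same way (b) gives $\rho^2u\lesssim1$ outside $\{|y|\le1/2\}$. Then \eqref{grad} gives $|\nabla v|\lesssim1$ for $|y|\ge1$.

For the remaining bound let $x_k=\Phi(a_k)$. We claim that
\begin{equation}\label{hist}
\Big|\int_\Omega\theta u(s')-4\pi\theta(x_k)\Big|\lesssim\sqrt{\delta R}
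\end{equation}
whenever $R\ge1$, $0\le s-s'\lesssim R^2$ and $|\theta|+R\rho|\nabla_x\theta|\le e^{-|x-x_k|/(R\rho)}$. Indeed, let the time $s'$ belong to frame $i$, with negative times $t$ counted as $t=0$. Then $R'=R\rho/\rho_i\gtrsim1$. By \eqref{link}, $\delta_i\le\delta\rho_i/\rho$ and $|a_k-a_i|\lesssim\rho_i\sqrt{\delta_i}$. By \eqref{boot} in frame $i$, the left-hand side of \eqref{hist} is at most
\[
C\sqrt{\delta_i}+C\min\{1,R'\delta_i\}+C\min\{1,R\rho\}\lesssim\sqrt{\delta R},
\]
where the third term accounts for the part of $\Omega$ outside the chart.

By \eqref{green}, $4\pi\nabla G(\cdot,x_k)=-4y/|y|^2+O(\rho)$. Subtract this from the gradient of \eqref{rep}, and denote the rescaled integration time by $\sigma$. Using \eqref{ker} and \eqref{hist}, we bound the contributions as follows.
\begin{itemize}
\item The times $\sigma\ge1$ give $\int_1^\infty\sigma^{-3/2}\sqrt\delta\,\sigma^{1/4}d\sigma\lesssim\sqrt\delta$.
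\item The times $\varrho^2/100\le\sigma\le1$ give $\sqrt\delta\int\sigma^{-2}d\sigma\lesssim\sqrt\delta\varrho^{-2}$.
\item For $\sigma\le\varrho^2/100$, split the kernel by a cutoff function of radius $\varrho/4$ about $y$. The far part has Lipschitz constant $O(\varrho^{-4})$ and gives $\sqrt\delta\varrho^{-2}$. The near part gives $\varrho\sup n\lesssim\delta\varrho^{-3}\lesssim\sqrt\delta\varrho^{-2}$.\qedhere
\end{itemize}
\end{proof}

By \eqref{resc} and (a), if $|\theta|+(1+|y|)(|\nabla\theta|+|\nabla^2\theta|)\le L^C$, then
\begin{equation}\label{weak}
\frac d{ds}\int\theta n=\int n(\theta_s+\Delta\theta+\nabla v\cdot\nabla\theta)+O(\rho^{1/2}).
\end{equation}
The mass of $n$ in $\{r/2\le|y|\le2\}$ is at most $L^CZ$. So for polynomials $P$ of degree at most two with bounded coefficients,
\begin{equation}\label{poly}
\frac d{ds}\int Pf=\int f(\Delta P+\nabla P\cdot\nabla v)+O(\delta\Lambda^{-2}).
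\end{equation}

Next we estimate $z$ for an arbitrary cutoff. We have $M=8\pi+O(\delta L^2)$ and $\int|y|f\lesssim\sqrt\delta$. Hence (c) gives, after subtracting a function of $s$ from $z$,
\begin{equation}\label{ann}
n\lesssim\delta L^4,\quad|\Gamma*f|\lesssim L,\quad|z|+|\nabla z|\lesssim\sqrt\delta L^C\qquad\text{for }r/2\le|y|\le1 .
\end{equation}
By \eqref{resc},
\begin{equation}\label{lapz}
\Delta z=\tau\hat Jv_s-(1-\phi)n+O(\rho)\quad\text{in }B_1 .
\end{equation}
Let $\tilde z$ be $z$ times a smooth cutoff function that equals $1$ on $B_{7r/4}(h)$ and is supported in $B_{2r}(h)$. Then $\|\nabla^2\tilde z\|_{L^2}\lesssim N:=\sqrt D+\sqrt\delta L^C$. The inequalities of Poincar\'e, Sobolev and Trudinger give
\begin{equation}\label{zest}
\begin{gathered}
\int\zeta|\nabla z|^2\lesssim r^2D+\delta L^C,\qquad|z(y)-z(y')|\lesssim N|y-y'|^{9/10}\ \text{ in }B_1,\\
\int_{B_1}|g||\nabla\tilde z|\lesssim N\big(\ell\|g\|_{L^1(B_1)}+\delta^2\big)\quad\text{if }|g|\le\delta^{-2}.
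\end{gathered}
\end{equation}
For the last bound, use $\int_{B_1}e^{|\nabla\tilde z|/(CN)}\lesssim1$ and $x\le4\ell+\delta^4e^x$. If $\tau=0$, then \eqref{green}, (c) and the bound for $Z$ give more:
\begin{equation}\label{zell}
\nabla z=\nabla\Gamma*((1-\phi)n)+O(\rho)=O(\delta L^C)\quad\text{in }B_1 .
\end{equation}

\subsection{A local energy inequality and the shape of the core}

\begin{lemma}\label{locen}
For every cutoff and $0\le s_1\le s_2\le S$,
\[
\E(s_2)+\int_{s_1}^{s_2}D\lesssim\E(s_1)+\delta L^C .
\]
In particular, for the standard cutoff, $\E+\int_0^SD\lesssim\delta\Lambda$.
\end{lemma}
\begin{proof}
Let $E=\int f(\ln\frac f\delta-1)-\frac12\int f\,\Gamma*f$. By \eqref{resc},
\[
E'=\int\phi\,\J\cdot\nabla\psi+\int\phi\,\J\cdot\nabla z+\int\J\cdot\nabla\phi\,\Big(1+\ln\frac f\delta-\Gamma*f\Big).
\]
The first term is at most $-\frac34\int f|\nabla\psi|^2+C\rho^2$. We have $\int\phi|\J|^2/n\lesssim D+\rho^2$ and $|\nabla\phi|^2\lesssim L^2\phi^{3/2}$. So by \eqref{ann} the third term is $O(\sqrt{D+\rho^2}\sqrt\delta L^C)$. If $\tau=0$, the second term obeys the same bound by \eqref{zell}.

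If $\tau=1$, the second term cancels against a term in
\[
\frac12\frac d{ds}\int\zeta|\nabla z|^2=-\int v_s(\zeta\Delta z+\nabla\zeta\cdot\nabla z)-\int\phi\,\J\cdot\nabla z-\int z\,\J\cdot\nabla\phi+\int z\nabla\zeta\cdot\nabla\Gamma*f_s .
\]
By \eqref{ann} and \eqref{lapz}, the first integral contributes at most $-\frac34\int\zeta v_s^2+C\delta L^C$. The support of $\nabla\zeta$ has distance at least $r/2$ from that of $\phi$, so $|\nabla\Gamma*f_s|\lesssim L^C\sqrt{D+\rho^2}$ there. The last two integrals are therefore $O(\sqrt{D+\rho^2}\sqrt\delta L^C)$. In both cases,
\[
\frac d{ds}\Big(E+\frac\tau2\int\zeta|\nabla z|^2\Big)\le-\frac12D+C\delta L^C .
\]

It remains to compare $E$ with $\Def(\bar f)$. Write $f=(1+\kappa)\bar f$ with $|\kappa|\lesssim\delta L^2$, and let $\Sigma=\int\bar f\ln\bar f$. The bound for $I$ gives $\Sigma\ge8\pi\ell-C$, and the bound for $\|u\|_{L^\infty}$ gives $\Sigma\le8\pi\ell+CL$. Expanding in $\kappa$,
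\[
E=(1+2\kappa)\Def(\bar f)+c_*+8\pi(\ell-1)+\kappa(8\pi\ell-\Sigma)+O(|\kappa|+\kappa^2\ell).
\]
The last two terms are $O(\delta L^3)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{centre}
We have $|\bar y(s)-\bar y(s')|\lesssim\sqrt\delta\Lambda^{-6}$ on $[0,S]$. Hence $|\bar y|\lesssim\sqrt\delta\Lambda^{-5}$.
\end{lemma}
\begin{proof}
Since $M=8\pi+O(\delta L^2)$, it suffices to estimate $M\bar y$. If $\tau=0$, then $(M\bar y)'=O(\delta L^C)$ by \eqref{poly}, \eqref{zell} and $\int f\nabla\Gamma*f=0$.

Let $\tau=1$. By symmetry $\bar y_2=0$. Let $\theta=y_1/|y|^2$ on $\delta^{1/4}\le|y|\le\delta^{1/8}$, and $\theta=0$ elsewhere. Then $\|\theta\|_{L^2}\lesssim\sqrt\ell$. Moreover $\Gamma*\theta=\frac\ell{16}y_1$ for $|y|\le\delta^{1/4}$, and $|\Gamma*\theta|\lesssim\ell|y|$ everywhere. With \eqref{zest} and $\int|y|^2f\lesssim\delta$, we get
\[
\int\theta v=\frac\ell{16}M\bar y_1+O(\ell\delta^{3/4}+N\delta^{1/5}).
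\]
By Lemma \ref{locen}, $\int\theta v$ varies by $O(\sqrt{\ell\delta\Lambda})$. So between two times at which $D\le\delta^{4/5}$, the quantity $M\bar y$ changes by $O(\sqrt{\delta\Lambda/\ell})=O(\sqrt\delta\Lambda^{-9})$. The other times have measure $O(\delta^{1/5}\Lambda)$. Since $|(M\bar y)'|\lesssim\sqrt D+\rho$, they contribute only $O(\delta^{3/5}\Lambda)$.
\end{proof}

\begin{lemma}\label{shape}
For each $s\in[0,S]$ there is $U=U_{\lambda,\alpha}$ with
\[
\|\bar f-U\|_{L^1}\lesssim\sqrt{\delta\Lambda},\quad\int|y-\alpha||\bar f-U|+|\alpha-\bar y|\lesssim\delta\ell^C,\quad\lambda^2\approx\delta/\ell .
\]
Moreover, $\rho^2\|u\|_{L^\infty}\approx\ell/\delta$ and $|\nabla v|\lesssim\sqrt{\ell/\delta}$.
\end{lemma}
\begin{proof}
The first bound follows from Lemmas \ref{known}(iii) and \ref{locen}. Together with \eqref{boot}, it shows that $\delta\ell^{-2}\lesssim\lambda^2\lesssim\delta$ and $|\alpha|\lesssim\sqrt\delta$.

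Let $\hat f$ be the multiple of $e^{\Gamma*\bar f}$ with mass $8\pi$. Then $\hat f=Ue^\beta$, where $\beta=\Gamma*(\bar f-U)+\text{const}$. The function $\bar f-U$ has integral zero, is bounded by $\delta^{-2}$, and is $O(\delta|y|^{-4})$ outside $B_1$. Splitting the convolution at distance $\delta^2$ therefore gives
\begin{equation}\label{beta}
\|\beta\|_{L^\infty}\lesssim\sqrt\delta\,\ell^C .
\end{equation}
By \eqref{defid}, applied to $\bar f$ and to $\hat f$,
\begin{equation}\label{split}
\begin{aligned}
\Def(\bar f)-\int\bar f\ln\frac{\bar f}{\hat f}&=\frac12\int(\bar f+U)\beta\\
&=\Def(\hat f)+\frac12\int(\bar f-\hat f)\,\Gamma*(\bar f-\hat f)\ge0 .
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{hell}
\int\Big(\sqrt{\bar f}-\sqrt{\hat f}\Big)^2\le\int\bar f\ln\frac{\bar f}{\hat f}\lesssim\delta\Lambda .
\end{equation}
The second moments of $\bar f$ and $\hat f$ on $B_1$ are $O(\delta\ell)$. So \eqref{beta}, \eqref{hell} and the Cauchy-Schwarz inequality give $\int|y-\alpha||\bar f-U|\lesssim\delta\ell^C$. This implies $|\alpha-\bar y|\lesssim\delta\ell^C$, and thus $|\alpha|\lesssim\sqrt\delta\Lambda^{-5}$.

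Let $\varrho=1/\Lambda$. The part of $I$ outside $B_\varrho$ is $O(Z\varrho^{-2})=O(\delta/\Lambda)$, so $\int_{B_\varrho}|y|^2\bar f\approx\delta$. By \eqref{hell}, the square roots of $\int_{B_\varrho}|y|^2\bar f$ and $\int_{B_\varrho}|y|^2\hat f$ differ by $O(\sqrt{\delta/\Lambda})$. Hence $\delta\approx\int_{B_\varrho}|y|^2U\approx\lambda^2\ell+|\alpha|^2$, that is, $\lambda^2\approx\delta/\ell$.

The lower bound for $\|u\|_{L^\infty}$ is now clear. By Lemma \ref{outer}(b), every $x$-ball of radius $c\rho\sqrt{\delta/\ell}$ has mass $O(c^2+\delta_0^{1/3})$. The same is true in the preceding frame. For a small fixed $c$, Lemma \ref{eps} (with Lemma \ref{init} if $k=0$) gives the upper bound. Finally, \eqref{grad} bounds $\nabla v$.
\end{proof}

The next lemma shows that the core shrinks while keeping its excess mass.

\begin{lemma}\label{mom}
Let $R=\sqrt{1-4s}$ and $\tilde Z=\int\omega(y/R)n$. On $[0,S]$,
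\[
X=\delta+O(\delta\Lambda^{-2}),\quad I=\delta R^2+O(\delta\Lambda^{-2}),\quad\tilde Z\le(e^{-s/4}+C\Lambda^{-1})\delta\Lambda^{-3}.
\]
\end{lemma}
\begin{proof}
Let $V=\int|y-\bar y|^2f$. By \eqref{boot} and Lemma \ref{centre}, $X-(M-8\pi)$ and $I-V$ are $O(\delta\Lambda^{-2})$. By \eqref{poly} and symmetrization,
\[
M'=O(\delta\Lambda^{-2}),\qquad V'=4M-\frac{M^2}{2\pi}+2\int f\,(y-\bar y)\cdot\nabla\tilde z+O(\delta\Lambda^{-2}).
\]
This gives the formula for $X$, and $4M-M^2/2\pi=-4\delta+O(\delta\Lambda^{-2})$.

By Lemma \ref{shape}, $f\,(y-\bar y)=U\,(y-\alpha)+g$ on $B_1$, where $\|g\|_{L^1}\lesssim\delta\ell^C$ and $|g|\le\delta^{-2}$. Also $U\,(y-\alpha)=-\nabla\frac{4\lambda^2}{\lambda^2+|y-\alpha|^2}$, and the function under the gradient has $L^2$ norm $O(\lambda)$. Integrating by parts and using \eqref{zest},
\[
\Big|\int f\,(y-\bar y)\cdot\nabla\tilde z\Big|\lesssim N(\lambda+\delta\ell^C)\lesssim N\sqrt\delta\Lambda^{-10}.
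\]
Since $\int_0^SN\lesssim\sqrt{\delta\Lambda}$, the formula for $I$ follows.

For $\omega_R=\omega(y/R)$ and $q=|y|^2/R^2$, a direct computation gives
\[
\Big(\partial_s+\Delta-\frac{4y}{|y|^2}\cdot\nabla\Big)\omega_R=-\frac{22-11q+2q^2}{R^2(1+q)^2}\,\omega_R\le-\frac13\omega_R .
\]
By \eqref{weak},
\[
\tilde Z'\le-\frac13\tilde Z+\int n|\nabla\omega_R|\Big|\nabla v+\frac{4y}{|y|^2}\Big|+C\rho^{1/2}.
\]
We split the integral into three regions, with $r_1=\sqrt\delta\Lambda^4$.
\begin{itemize}
\item On $|y|\ge Y$ we have $|\nabla\omega_R|\lesssim\omega_R/Y$ and $|\nabla v|\lesssim1$. We fix $Y$ so that this region contributes at most $\tilde Z/12$.
\item On $r_1\le|y|\le Y$, Lemma \ref{outer}(c) gives the bound $C\sqrt\delta\int n|y|\lesssim\delta^{3/2}/r_1=\delta\Lambda^{-4}$.
\item On $B_{r_1}$, Lemma \ref{shape} gives
\begin{align*}
\int_{B_{r_1}}n|y|^2&\lesssim|\alpha|^2+\lambda^2L+r_1^2\sqrt{\delta\Lambda}\lesssim\delta\Lambda^{-10},\\
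\int_{B_{r_1}}n|y|^3&\lesssim|\alpha|^3+\lambda^2r_1+r_1^3\sqrt{\delta\Lambda}\lesssim\delta^{3/2}\Lambda^{-15}.
\end{align*}
Since $|\nabla\omega_R|\lesssim|y|^3$ and $|\nabla v|\lesssim\Lambda^{10}/\sqrt\delta$, this region contributes $O(\delta\Lambda^{-5})$.
\end{itemize}
Thus $\tilde Z'\le-\tilde Z/4+C\delta\Lambda^{-4}$, which gives the last estimate.
\end{proof}

Since $|y|\omega$ is radially increasing, $Z\le\tilde Z/R\le\sqrt5\,\tilde Z$. So Lemmas \ref{shape} and \ref{mom} improve every bound in \eqref{boot} strictly. These bounds also hold strictly at $s=0$, by \eqref{good} together with Lemma \ref{init} or with Lemma \ref{shape} in frame $k-1$. By continuity and Lemma \ref{loc}, the solution exists up to $s=1/5$, and we may take $S=1/5$.

\subsection{Passage to the next scale}

\begin{lemma}\label{next}
There is a good frame $k+1$ that satisfies \eqref{link}.
\end{lemma}
\begin{proof}
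\emph{Step 1: the moments.} Let $h=\bar y(1/5)$ and $a_{k+1}=a_k+\rho h$, so that the new space variable is $2(y-h)$. We mark new quantities with a plus sign, but keep the old time $s$. By \eqref{boot} and Lemmas \ref{centre} and \ref{mom},
\[
X_+=\delta+O(\delta\Lambda^{-2}),\qquad I_+=4\delta(1-4s)+O(\delta\Lambda^{-2}).
\]
Hence $X_+=I_+$ at some time $s_*=\frac3{16}+O(\Lambda^{-2})$. Let $t_{k+1}$ be this time, and let $\delta_+=\delta_{k+1}$ be the common value. Then \eqref{link} holds, where $\delta_+\le2\delta_0$ comes from Lemma \ref{outer}(b).

At $s_*$ we have $R=\frac12+O(\Lambda^{-2})$. Therefore
\[
Z_+=(1+O(\Lambda^{-2}))\tilde Z+O(\delta^{3/2})\le\delta_+\Lambda_+^{-3},
\]
because $e^{-s_*/4}<e^{-1/24}$. Lemma \ref{centre} gives $|\bar y_+|\lesssim\sqrt\delta\Lambda^{-6}$.

It remains to bound $\E_+$. In the old frame, the new standard cutoff is the cutoff $(\frac1{2L_+},h)$, and $\E$ is scale invariant. By Lemma \ref{locen}, it suffices to find $s_1\le1/8$ with
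\begin{equation}\label{reset}
\E_+(s_1)\lesssim\delta\Lambda/L .
\end{equation}
We choose $s_1\le 1/8$ with $D(s_1)\lesssim\delta\Lambda$ for the old standard cutoff, and take $U=U_{\lambda,\alpha}$ from Lemma \ref{shape} at this time. From now on we work in the old variables, but $\phi,f,\bar f,\hat f,\beta,\kappa,z$ refer to the new cutoff. Its dissipation is at most $D$. So by \eqref{zest}, the part of $\E_+$ that contains $z$ is $O(\delta\Lambda/L^2)$.

\emph{Step 2: the distance between $\bar f$ and $\hat f$.} Changing the cutoff changes $\bar f$ by $O(\delta L^2)$ in $L^1$. Hence \eqref{beta} and \eqref{split} remain valid. The ball $A=B_{0.9/L}(\alpha)$ contains the support of $f$ and lies in $B_{1/L}$. On $A$ we can write
\[
\bar f=g^2\nu,\qquad\nu=\hat f\exp\big(z-z(\alpha)+\kappa\,\Gamma*\bar f\big),\qquad g=\text{const}\cdot\sqrt{\phi e^{\psi}} .
\]
By \eqref{zest}, $|\ln(\nu/\hat f)|\lesssim\sqrt{\delta\Lambda}\,|y-\alpha|^{9/10}+\delta\ell^C$. Thus $\nu\approx U$ on $A$, and
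\begin{equation}\label{nu}
\int_A|\nu-\hat f|\lesssim\delta^{9/10},\qquad\int_A\Big(\sqrt\nu-\sqrt{\hat f}\Big)^2+\int_{\R^2\setminus A}\hat f\lesssim\delta .
\end{equation}
By \eqref{ann}, $\int_A\nu|\nabla g|^2=\frac14\int\bar f|\nabla\psi+\nabla\ln\phi|^2\lesssim\delta\Lambda$.

Let $W=\lambda^2+|y-\alpha|^2$, and let $\bar g$ be the mean of $g$ over $B_{2\lambda}(\alpha)$. We use the Hardy-Poincar\'e inequality
\[
\int_A(g-\bar g)^2W^{-3}\lesssim\int_A|\nabla g|^2W^{-2}.
\]
To prove it, integrate $(g-\bar g)^2$ against $-\nabla\cdot((y-\alpha)W^{-3})=(4|y-\alpha|^2-2\lambda^2)W^{-4}$. The boundary term has the favorable sign, and Poincar\'e's inequality handles $B_{2\lambda}(\alpha)$.

Since $W\lesssim L^{-2}$ on $A$ and $\int_AUW\lesssim\lambda^2\ell\approx\delta$, this inequality yields
\[
\int_A\nu(g-\bar g)^2\lesssim\delta\Lambda/L^2,\qquad\int_A\nu|g-\bar g|\lesssim\delta\sqrt\Lambda .
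\]
Now $\int_Ag^2\nu=8\pi$ and \eqref{nu} give $\bar g=1+O(\delta^{9/10})$. We conclude that
\begin{equation}\label{close}
\int\Big(\sqrt{\bar f}-\sqrt{\hat f}\Big)^2\lesssim\delta\Lambda/L^2,\qquad\|\bar f-\hat f\|_{L^1}\lesssim\delta^{9/10}.
\end{equation}

\emph{Step 3: the deficit.} By \eqref{boot} and Lemma \ref{outer}(c), $\bar f\lesssim\ell^2\delta(\delta+|y|^2)^{-2}\lesssim\ell^3\hat f$. Since $x\ln x-x+1\lesssim(1+\ln_+x)(\sqrt x-1)^2$, \eqref{close} gives
\[
\int\bar f\ln\frac{\bar f}{\hat f}\lesssim\delta\Lambda/L .
\]
Finally, $\frac12(e^\beta+1)\beta=e^\beta-1+O(|\beta|^3)$ and $\int U(e^\beta-1)=0$. So by \eqref{beta} and \eqref{close},
\[
\frac12\int(\bar f+U)\beta=\frac12\int(\bar f-\hat f)\beta+O(\|\beta\|_{L^\infty}^3)=O(\delta^{7/5}\ell^C).
\]
By \eqref{split}, $\Def(\bar f)\lesssim\delta\Lambda/L$. This proves \eqref{reset}.
\end{proof}

\begin{proof}[Proof of (C3)]
By Lemmas \ref{init} and \ref{next}, there are good frames for all $k$. By \eqref{link}, $t_k$ increases to some $T\approx\rho_0^2$, and $a_k$ converges to some $a_*=O(\rho_0)$. Put $x_*=\Phi(a_*)\in\partial\Omega$. For small $\rho_0$ we have $T<T_0$ and $|x_*-x_0|<T_0$.

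On $[t_k,t_{k+1}]$ we have $T-t\approx\rho_k^2$, so Lemma \ref{shape} gives
\[
(T-t)\|u(t)\|_{L^\infty}\approx\ell_ke^{\ell_k}.
\]
Hence $T_m=T$, and the lower bound holds. By \eqref{link}, $\ell_{k+1}\le\ell_k+2\ell_k^{-1/20}$. Thus $\ell_k\le C(\delta_0)(1+k)^{20/21}$, which gives the upper bound. The bound for $w$ is Lemma \ref{outer}(a).

By Lemma \ref{shape}, $x_*$ is a blow-up point. Any other point has a small neighborhood that carries mass $O(\delta_0)$ for $t$ near $T$, by Lemma \ref{outer}(b). By Lemma \ref{eps}, $u$ stays bounded near that point.
\end{proof}

\end{document}
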